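\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bbm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{known_results}[definition]{Known Results}
\newtheorem*{problem}{Problem}

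\numberwithin{equation}{section}

\begin{document}

\title[Sharp growth rates and cyclicity]{Sharp growth rates and cyclicity for positive operators and semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a positive operator on a complex Banach lattice, let $z$ be an eigenvector for a unimodular eigenvalue $\lambda$, and let $\eps$ be the exponential growth rate of $\|T^n|z|\|$. We prove that, for every integer $k\neq0$, the minimum modulus of $\lambda^k-T$ is at most $Ck^2\eps\log(e+1/(k^2\eps))$, where $C$ is a universal constant. Nothing is assumed about the norm or the spectral radius of $T$, and the estimate is optimal up to the value of $C$. The case $\eps=0$ contains Dobrick's recent theorem that the peripheral spectrum of a positive operator is cyclic. From the estimate we also deduce the continuous-time version of that theorem: the boundary spectrum of the generator of every positive $C_0$-semigroup, and of every resolvent positive operator, is additively cyclic.
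\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A basic principle of Perron--Frobenius theory says that positivity forces rotational symmetry on the outermost part of the spectrum. Let $T$ be a positive operator on a complex Banach lattice with spectral radius $r(T)=1$. Its \emph{peripheral spectrum} $\{\lambda\in\sigma(T)\mid |\lambda|=1\}$ is called \emph{cyclic} if it contains all integer powers of each of its elements. For several decades cyclicity was only known under additional hypotheses. In particular, Gl\"uck \cite[Theorem~1.1]{Glueck2018} showed that a peripheral eigenvalue $\lambda$ with eigenvector $z$ satisfies $\lambda^k\in\sigma(T)$ for all $k\in\bbZ$ if $\|R(r,T)|z|\|$ grows, as $r\downarrow1$, either at the slowest or at the fastest possible rate. Very recently, Dobrick \cite{Dobrick2026} proved that the peripheral spectrum is always cyclic.

This does not yet determine how the growth of the orbit of $|z|$ is related to the behaviour of $T$ at the points $\lambda^k$. We consider the following questions.

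\begin{problem}
Let $T$ be positive, with arbitrary spectral radius, and let $Tz=\lambda z$ with $z\ne0$ and $|\lambda|=1$. Which growth rates of $\|T^n|z|\|$ force $\lambda^k$ to be a spectral value? How close to singular must $\lambda^k-T$ be if the growth is faster?
\end{problem}

We measure closeness to singularity by the \emph{minimum modulus}
\[
m(S):=\inf\{\|Sx\|\mid \|x\|=1\},
\]
which equals $\|S^{-1}\|^{-1}$ if $S$ is invertible. Moreover, we set
\[
\omega(t):=t\log(e+1/t)\quad\text{for }t>0,\qquad \omega(0):=0.
\]
Our first main result answers both questions.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $E$ be a complex Banach lattice, let $T\in\calL(E)$ be positive, and let $Tz=\lambda z$, where $0\neq z\in E$ and $|\lambda|=1$. Let $\eps\ge0$ satisfy
\[
\limsup_{n\to\infty}\|T^n|z|\|^{1/n}\le e^{\eps}.
\]
\begin{itemize}
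\item[(a)] For every $k\in\bbZ\setminus\{0\}$ we have $m(\lambda^k-T)\le C\,\omega(k^2\eps)$.
\item[(b)] If $\eps=0$, then $\lambda^k$ is an approximate eigenvalue of $T$ for every $k\in\bbZ$.
\end{itemize}
The estimate in \textup{(a)} is optimal up to the value of $C$: for all integers $k\ge2$ and all $0<\eps\le k^{-3}$ there are $E,T,\lambda,z$ as above with $\dim E<\infty$, $\|T\|\le2$ and $m(\lambda^k-T)\ge\frac1{42}\,\omega(k^2\eps)$.
\end{theorem}

The hypothesis of (b) just says that the series $\sum_n r^{-n-1}T^n|z|$ converges for every $r>1$. How its sum behaves as $r\downarrow1$ is irrelevant. The hypothesis holds automatically if $r(T)=1$, so (b) contains the cyclicity assertions of \cite[Theorem~1.1]{Glueck2018} and, after the usual lifting, Dobrick's theorem. Assertion (a) also yields a sharp version of the latter for spectral values which are only close to the spectral circle (Corollary~\ref{cor:global}).

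Since $\omega$ is almost linear and $C$ does not depend on $T$, the estimate survives the passage to continuous time. This gives our second main result. Recall that a closed operator $A$ is called \emph{resolvent positive} if its resolvent $R(t,A)$ exists and is positive for all sufficiently large $t\in\bbR$. Generators of positive $C_0$-semigroups have this property. We write $s(A):=\sup\{\re\nu\mid\nu\in\sigma(A)\}$.

\begin{theorem}\label{thm:semigroup}
Let $A$ be a resolvent positive operator on a complex Banach lattice, with $s(A)>-\infty$. If $\beta\in\bbR$ and $s(A)+i\beta\in\sigma(A)$, then $s(A)+ik\beta\in\sigma(A)$ for all $k\in\bbZ$.
\end{theorem}

The article is structured as follows. Section~\ref{sec:known} compares these theorems with earlier work. Section~\ref{sec:maximal} provides our main tool, a maximal inequality for Markov chains. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:semigroup} is proved, in a quantitative form, in Section~\ref{sec:boundary}. An appendix explains how to pass from Banach lattices to Markov kernels.

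For the theory of Banach lattices we refer to \cite{MeyerNieberg1991,Schaefer1974}. The bounded operators on $E$ are denoted by $\calL(E)$, duals and adjoints are marked by a prime, and $R(\mu,T):=(\mu-T)^{-1}$. A number $\mu$ is an \emph{approximate eigenvalue} of $T$ if $m(\mu-T)=0$. We use without comment that $|m(S_1)-m(S_2)|\le\|S_1-S_2\|$, that $\omega$ is continuous and increasing, and that $t\le\omega(t)$ and $\omega(at)\le a\,\omega(t)$ for $a\ge1$.

\section{What has been proved before?}\label{sec:known}

A detailed account of the situation up to 2015 can be found in \cite[Section~2]{Glueck2018}. The following results are the closest to ours.

\begin{known_results}
Let $T$ be a positive operator on a complex Banach lattice and let $\lambda\in\sigma(T)$, $|\lambda|=1$. Each of the following conditions implies that $\lambda^k\in\sigma(T)$ for all $k\in\bbZ$.
\begin{itemize}
\item[(a)] We have $r(T)=1$ and $\sup_{r>1}(r-1)\|R(r,T)\|<\infty$.
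\item[(b)] We have $r(T)=1$, there is an eigenvector $z$ for $\lambda$, and along some sequence $r_n\downarrow1$ the norm $\|R(r_n,T)|z|\|$ is comparable to $(r_n-1)^{-1}$ or to $\|R(r_n,T)\|$.
\item[(c)] We have $r(T)=1$.
\item[(d)] There is an eigenvector $z$ for $\lambda$ such that $\sup_n\|T^n|z|\|<\infty$.
\end{itemize}
\end{known_results}

Condition (a) is due to Lotz \cite{Lotz1968} and Krieger \cite{Krieger1969}. Conditions (b) and (d) are taken from \cite[Theorem~1.1 and Proposition~3.1]{Glueck2018}; under (d) the numbers $\lambda^k$ are even eigenvalues of $T''$. Condition (c), which supersedes (a) and (b), is \cite[Theorem~1.2]{Dobrick2026}. Its proof combines Vesentini's theorem on the subharmonicity of the spectral radius with a construction of almost rotation invariant minorants of $T$. It depends on the assumption $r(T)=1$, and no estimate is given there. Theorem~\ref{thm:main}(b) is a common generalization of (c) and (d). Our proof does not rely on any of these results and uses no complex analysis.

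In continuous time the conclusion of Theorem~\ref{thm:semigroup} is known under additional assumptions, for instance if $(t-s(A))R(t,A)$ stays bounded as $t\downarrow s(A)$, or if $s(A)$ is a pole of the resolvent. This goes back to Derndinger \cite{Derndinger1980} and Greiner \cite{Greiner1981}; see \cite[Section~C-III.2]{Nagel1986}. To our knowledge the general case has remained open. Applying (c) to the semigroup operators does not settle it, because the spectral mapping theorem may fail and $s(A)$ may be smaller than the growth bound. Applying (c) to $R(t,A)$ gives no information either, since the peripheral spectrum of $R(t,A)$ is a single point for $t>s(A)$.

Some of our techniques are classical in other contexts. Lemma~\ref{lem:layers} is the splitting argument of Marcinkiewicz interpolation. The proof of Proposition~\ref{prop:maximal} is in the spirit of the good-$\lambda$ inequalities of Burkholder and Gundy \cite{BurkholderGundy1970}. The reduction to a principal ideal and the lifting to a sequence space are standard in Perron--Frobenius theory and are used, for example, in \cite{Glueck2018}.

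\section{A maximal inequality for killed Markov chains}\label{sec:maximal}

Let $(K,\Sigma)$ be a measurable space and let $\calB$ be the space of bounded measurable functions $K\to\bbC$. Let $\calN$ be a non-empty set of positive measures on $K$ with uniformly bounded total mass. For $f\in\calB$ and $q\in[1,\infty)$ we define
\begin{equation}\label{eq:norms}
\|f\|_q:=\sup_{\nu\in\calN}\|f\|_{L^q(\nu)},\qquad \|f\|:=\|f\|_1,\qquad [f]_q:=\sup_{t>0}t\,\|\one_{\{|f|>t\}}\|_q .
\end{equation}
These quantities are finite, homogeneous and monotone in $|f|$. The seminorms $\|\cdot\|_q$ satisfy Minkowski's inequality for series and integrals, and $\|\one_A\|_q=\|\one_A\|^{1/q}$. Let $\Phi$ be the set of measurable functions $K\to[0,1]$. For $\varphi\in\Phi$ and $q\ge4$ we have
\begin{equation}\label{eq:weak}
[\varphi]_2^2\le\|\varphi\|,\qquad \|\varphi\|_q^q\le\int_0^1qt^{q-1}\|\one_{\{\varphi>t\}}\|\,dt\le2[\varphi]_2^2 .
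\end{equation}
The first lemma turns estimates for sets into estimates for functions.

\begin{lemma}\label{lem:layers}
Let $0\le f\in\calB$, $q\ge1$ and $c>0$. Let $(b_t)_{t>0}\subset\Phi$ be jointly measurable, zero for large $t$, and such that $\|b_t\|_q\le c\,\|\one_{\{f>t\}}\|_q$ for all $t$. Then $g:=\int_0^\infty b_t\,dt$ satisfies $[g]_{2q}\le2\sqrt c\,[f]_{2q}$.
\end{lemma}

\begin{proof}
We have $\|\one_{\{f>t\}}\|_q\le[f]_{2q}^2/t^2$. Since $b_t\le1$, we also have $s\one_{\{g>2s\}}\le\int_s^\infty b_t\,dt$ for all $s>0$. Hence $s\|\one_{\{g>2s\}}\|_q\le c[f]_{2q}^2/s$, that is, $(2s\|\one_{\{g>2s\}}\|_{2q})^2\le4c[f]_{2q}^2$.
\end{proof}

Now let $0<\gamma\le\frac18$ and let $Q$ be a positive kernel on $K$ with $Q\one\le1-\gamma$. Let $(X_n)_{n\ge0}$ be the canonical Markov chain with kernel $Q$, where the missing mass is sent to an absorbing state $\partial$. All functions on $K$ are extended by the value $0$ at $\partial$. We write $\bbP_\xi$ and $\bbE_\xi$ for the chain started at $\xi\in K$, and $h_A:=\inf\{n\ge0\mid X_n\in A\}$. The lifetime $\inf\{n\mid X_n=\partial\}$ has expectation at most $1/\gamma$. Let $\vartheta$ be a stopping time which does not exceed the lifetime. Telescoping and the Markov property give \emph{Dynkin's formula}
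\begin{equation}\label{eq:dynkin}
v(\xi)=\bbE_\xi\sum_{n<\vartheta}a^n(v-aQv)(X_n)+\bbE_\xi\big[a^\vartheta v(X_\vartheta)\big]\qquad(v\in\calB,\ |a|=1).
\end{equation}

Fix $\mu\in\bbC$ with $|\mu|=1$, a function $w\in\calB$ with $|w|=\one$, and a stopping time $\tau\ge1$ such that
\begin{equation}\label{eq:coherent}
\re\big(\bar\mu^n\,w(X_n)\,\overline{w(X_0)}\big)\ge\tfrac12\qquad\text{for all }n<\tau .
\end{equation}
In particular, $\tau$ does not exceed the lifetime. For $0\le f\in\calB$ we set
\begin{align*}
Mf(\xi)&:=\bbE_\xi\max_{n\le\tau}f(X_n), & M^-f(\xi)&:=\bbE_\xi\max_{n<\tau}f(X_n),\\
Hf(\xi)&:=\gamma\,\bbE_\xi\sum_{n<\tau}f(X_n), & Bf(\xi)&:=\bbE_\xi f(X_\tau).
\end{align*}
The operators $H$ and $B$ are given by positive kernels, and
\begin{equation}\label{eq:HB}
H\one+B\one\le1,\qquad f\le Mf,\qquad Bf\le Mf,\qquad Hf\le Mf.
\end{equation}
The first inequality follows from \eqref{eq:dynkin} with $v=\one$ and $a=1$, and the next two are obvious. For the last one, the strong Markov property at $h_A$ and the bound on the lifetime give $H\one_A(\xi)\le\bbP_\xi(h_A<\tau)$; now take $A=\{f>t\}$ and integrate over $t$.

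We do not assume that $Q$ is bounded for the seminorm $\|\cdot\|$. The point of the next result is that a \emph{lower} bound for $\mu-Q$ already controls $M$.

\begin{proposition}\label{prop:maximal}
Assume that $\|v-\bar\mu Qv\|\ge4\gamma\|v\|$ for all $v\in\calB$, and let $q:=200\log(1/\gamma)$. Then
\[
\|M\varphi\|_q\le30\,\|\varphi\|^{1/q}\qquad\text{for all }\varphi\in\Phi.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. We construct majorants by solving Dirichlet problems.} For $A\in\Sigma$ and $b\in\{\one,w\}$ let
\[
v_A^b(\xi):=\bbE_\xi\big[\bar\mu^{h_A}b(X_{h_A});\,h_A<\infty\big].
\]
Then $|v_A^b|\le1$, we have $v_A^b=b$ on $A$, and $v_A^b=\bar\mu Qv_A^b$ outside $A$. Thus $|v_A^b-\bar\mu Qv_A^b|\le2\cdot\one_A$. By the assumption, $a_A:=\max\{|v_A^{\one}|,|v_A^w|\}$ therefore satisfies
\[
\one_A\le a_A\le1,\qquad\|a_A\|\le\gamma^{-1}\|\one_A\|.
\]
For $\varphi\in\Phi$ define $\varphi^\sharp:=\int_0^1a_{\{\varphi>t\}}\,dt$; the integrand is jointly measurable by the formula for $v_A^b$. Lemma~\ref{lem:layers}, applied with exponent $1$, shows that
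\begin{equation}\label{eq:sharp}
\varphi\le\varphi^\sharp\le1,\qquad[\varphi^\sharp]_2\le2\gamma^{-1/2}[\varphi]_2\le\gamma^{-1}[\varphi]_2 .
\end{equation}

\emph{Step 2. We estimate a single step of the chain.} Let $v=v_A^{\one}$. Outside $A$ we have $|Qv|=|v|$, so
\[
Q\one_A=Qv-Q(v\one_{K\setminus A})\le a_A+Q(a_A\one_{K\setminus A})=a_A+Qa_A-Q\one_A .
\]
The resulting inequality $2Q\one_A\le Qa_A+a_A$ is also true on $A$, where $a_A=1$. Integration over the level sets of $\varphi$ yields
\begin{equation}\label{eq:onestep}
Q\varphi\le\tfrac12Q\varphi^\sharp+\tfrac12\varphi^\sharp .
\end{equation}

\emph{Step 3. We estimate the chain strictly before time $\tau$.} Let $v=v_A^w$. By \eqref{eq:dynkin} with $\vartheta=\min\{h_A,\tau\}$ we have $v(\xi)=\bbE_\xi[\bar\mu^\vartheta v(X_\vartheta)]$. Multiply by $\overline{w(\xi)}$ and take real parts. On the event $\{h_A<\tau\}$ we can use \eqref{eq:coherent}, and so
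\[
\tfrac12\bbP_\xi(h_A<\tau)\le a_A(\xi)+\bbE_\xi\big[a_A(X_\tau);\,h_A\ge\tau\big].
\]
Adding $\bbP_\xi(h_A<\tau)$ to both sides gives
\[
\tfrac32\bbP_\xi(h_A<\tau)\le a_A(\xi)+\bbE_\xi\max\{\one_{\{h_A<\tau\}},a_A(X_\tau)\}.
\]
Take $A=\{\varphi>t\}$ and integrate over $t\in(0,1)$. The integral of the maximum is at most $\min\{1,\max_{n<\tau}\varphi(X_n)+\varphi^\sharp(X_\tau)\}$. Hence
\begin{equation}\label{eq:before}
M^-\varphi\le\tfrac23\varphi^\sharp+\tfrac23M\big(\min\{1,2\varphi^\sharp\}\big).
\end{equation}

\emph{Step 4. We show that for each $\varphi\in\Phi$ there is $\tilde\varphi\in\Phi$ such that}
\begin{equation}\label{eq:recursion}
M\varphi\le\tfrac56M\tilde\varphi+2\tilde\varphi,\qquad[\tilde\varphi]_2\le\gamma^{-8}[\varphi]_2 .
\end{equation}
Define
\[
\psi:=\varphi^{\sharp\sharp\sharp},\qquad\chi:=\min\{1,48\gamma^{-1}\psi\},\qquad\tilde\varphi:=\min\{1,2\chi^\sharp\}.
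\]
Then $\varphi\le\psi\le\chi\le\chi^\sharp\le\tilde\varphi$, and \eqref{eq:sharp} gives $[\tilde\varphi]_2\le96\gamma^{-5}[\varphi]_2\le\gamma^{-8}[\varphi]_2$. Three applications of \eqref{eq:onestep} give $Q\varphi\le\frac18Q\psi+\psi$.

Let $\vartheta:=\min\{\tau,h_{\{\chi=1\}}\}$. Distinguishing the cases $\vartheta<\tau$ and $\vartheta=\tau$ we see that
\begin{equation}\label{eq:path}
\max_{n\le\tau}\varphi(X_n)\le\max_{n<\tau}\chi(X_n)+\varphi(X_0)+\sum_{n<\vartheta}\varphi(X_{n+1}).
\end{equation}
For $n<\vartheta$ we have $\psi(X_n)=\frac{\gamma}{48}\chi(X_n)$. By the Markov property and \eqref{eq:HB},
\begin{align*}
\bbE_\xi\sum_{n<\vartheta}\varphi(X_{n+1})
&=\bbE_\xi\sum_{n<\vartheta}Q\varphi(X_n)
\le\tfrac18\bbE_\xi\sum_{n<\vartheta}\psi(X_{n+1})+\bbE_\xi\sum_{n<\vartheta}\psi(X_n)\\
&\le\tfrac18\bbE_\xi\psi(X_\vartheta)+2\,\bbE_\xi\sum_{n<\vartheta}\psi(X_n)\\
&\le\tfrac18M\chi(\xi)+\tfrac1{24}H\chi(\xi)\le\tfrac16M\chi(\xi).
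\end{align*}
So \eqref{eq:path} yields $M\varphi\le M^-\chi+\varphi+\frac16M\chi$. Applying \eqref{eq:before} to $\chi$ we obtain \eqref{eq:recursion}.

\emph{Step 5. We iterate.} Set $\varphi_0:=\varphi$ and $\varphi_{j+1}:=\tilde\varphi_j$. Since $M\varphi_j\le1$, it follows from \eqref{eq:recursion} that $M\varphi\le2\sum_{j\ge1}(\frac56)^{j-1}\varphi_j$. We have $q\ge400$ and $\gamma^{-16/q}=e^{0.08}\le1.1$. Thus \eqref{eq:weak} and \eqref{eq:recursion} give
\[
\|\varphi_j\|_q\le\big(2\gamma^{-16j}\|\varphi\|\big)^{1/q}\le2^{1/q}(1.1)^j\|\varphi\|^{1/q}.
\]
Summing the geometric series we get $\|M\varphi\|_q\le26.4\cdot2^{1/q}\|\varphi\|^{1/q}\le30\|\varphi\|^{1/q}$.
\end{proof}

\section{Growth rates for eigenvectors and the minimum modulus}\label{sec:main}

We first prove a version of Theorem~\ref{thm:main}(a) for kernels, in the notation of \eqref{eq:norms}. The idea is to follow the phase of the eigenfunction along the chain and to stop as soon as it has drifted by an angle of order $1/|k|$. The eigenvalue equation shows that this typically takes a long time, while a lower bound for $\lambda^k-T$ shows that it cannot.

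\begin{proposition}\label{prop:kernel}
Let $P$ be a positive kernel on $K$ with $P\one\le1$. Let $\eps>0$, $|\lambda|=1$ and $k\in\bbZ\setminus\{0\}$. Assume that $z\in\calB$ satisfies $\|z\|>0$ and $e^\eps Pz=\lambda z$, and that for some $\delta>0$
\[
\|(\lambda^k-e^\eps P)v\|\ge\delta\|v\|\qquad\text{for all }v\in\calB.
\]
Then $\delta\le C\omega(k^2\eps)$ with $C=4\cdot10^8$.
\end{proposition}

We have made no attempt to optimize the constant.

\begin{proof}
\emph{Step 1. We set up the chain.} Taking $v=z$ we see that $\delta\le2$. Put
\[
\mu:=\lambda^k,\qquad p:=16k^2,\qquad\gamma:=p\eps,\qquad\beta:=\delta/16 .
\]
If $\gamma>\beta$, then $\delta\le256k^2\eps$ and we are done. So assume that $\gamma\le\beta$; then $\eps\le\gamma\le\beta\le\frac18$. For $0<s\le\beta$ the number $a:=(1-s)e^{-\eps}$ satisfies $1\ge a\ge1-2\beta\ge\frac34$. Hence
\begin{equation}\label{eq:lower}
\|v-(1-s)\bar\mu Pv\|=\|a\bar\mu(\mu-e^\eps P)v+(1-a)v\|\ge(12\beta-2\beta)\|v\|\ge4\beta\|v\|.
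\end{equation}
Let $(X_n)$ be the chain with kernel $Q:=(1-\gamma)P$. Write $z=u|z|$ with $u\in\calB$, $|u|=\one$, and define
\[
w:=u^k,\qquad\Theta_n:=\bar\lambda^nu(X_n)\overline{u(X_0)},\qquad\kappa:=\cos\frac{\pi}{3|k|},
\]
and $\tau:=\min\{n\mid\re\Theta_n<\kappa\}$. For $n<\tau$ we have $X_n\neq\partial$ and $\re\Theta_n^k\ge\frac12$, so \eqref{eq:coherent} holds. By \eqref{eq:lower} with $s=\gamma$, Proposition~\ref{prop:maximal} applies with $q=200\log(1/\gamma)$. Let $H$ and $B$ be as in Section~\ref{sec:maximal} and set $S:=H+e^{-8}B$.

\emph{Step 2. We show that $y:=|z|^p$ satisfies $y\le e\,Sy$.} We have $z-\bar\lambda Qz=\eta z$, where $\eta:=1-(1-\gamma)e^{-\eps}\in[0,\gamma+\eps]$. Formula \eqref{eq:dynkin}, multiplied by $\overline{u(\xi)}$, thus reads
\[
|z(\xi)|=\eta\,\bbE_\xi\sum_{n<\tau}\Theta_n|z(X_n)|+\bbE_\xi\big[\Theta_\tau|z(X_\tau)|\big].
\]
Taking real parts we obtain $|z|\le(1+\frac1p)H|z|+\kappa B|z|$. Since $H\one+B\one\le1$, Jensen's inequality gives
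\[
y\le(1+\tfrac1p)^pHy+\kappa^pBy .
\]
Here $(1+\frac1p)^p\le e$, and $\kappa^p\le e^{-8}$ because $\cos t\le e^{-t^2/2}$ on $[0,\frac\pi2]$. This proves the claim.

\emph{Step 3. We estimate $H$ on indicator functions.} For $0<s\le\beta$ let
\[
G_s:=s\big(1-(1-s)\bar\mu P\big)^{-1}=s\sum_{n\ge0}(1-s)^n\bar\mu^nP^n .
\]
This is a contraction on $\calB$ for the supremum norm, and $\|G_\beta v\|\le\frac14\|v\|$ for all $v\in\calB$ by \eqref{eq:lower}. With $b:=\frac{\beta-\gamma}{\beta(1-\gamma)}\in[0,1)$ one has $(1-b)G_\gamma^{-1}=G_\beta^{-1}-b$, and therefore
\[
G_\gamma=(1-b)\sum_{j\ge1}b^{j-1}G_\beta^j,\qquad\text{where}\quad1-b=\frac{\gamma(1-\beta)}{\beta(1-\gamma)}\le\frac\gamma\beta .
\]
Let $A\in\Sigma$ and $v:=G_\gamma(w\one_A)$, so that $v-\bar\mu Qv=\gamma w\one_A$. Apply \eqref{eq:dynkin} with $a=\bar\mu$ and $\vartheta=\tau$, multiply by $\overline{w(\xi)}$ and take real parts. By \eqref{eq:coherent} and \eqref{eq:HB} we obtain
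\[
\tfrac12H\one_A\le|v|+B|v|\le2M|v|\le\frac{2\gamma}{\beta}\sum_{j\ge1}M\varphi_j,\qquad\varphi_j:=|G_\beta^j(w\one_A)| .
\]
We have $\varphi_j\in\Phi$ and $\|\varphi_j\|\le4^{-j}\|\one_A\|$, and moreover $\sum_{j\ge1}4^{-j/q}\le q$. So Proposition~\ref{prop:maximal} yields
\[
\|H\one_A\|_q\le\frac{120\,\gamma q}{\beta}\,\|\one_A\|_q .
\]

\emph{Step 4. We compare the two estimates.} Proposition~\ref{prop:maximal} also gives $\|B\one_A\|_q\le30\|\one_A\|_q$. Hence $S\one_A\in\Phi$ satisfies
\[
\|S\one_A\|_q\le c\,\|\one_A\|_q,\qquad c:=\frac{120\,\gamma q}{\beta}+\frac1{60}.
\]
Since $Sy=\int_0^\infty S\one_{\{y>t\}}\,dt$, Step~2 and Lemma~\ref{lem:layers} imply that
\[
[y]_{2q}\le e\,[Sy]_{2q}\le2e\sqrt c\,[y]_{2q}.
\]
As $\|z\|>0$, we have $0<[y]_{2q}<\infty$. Thus $c\ge1/(4e^2)>\frac1{30}$, which gives $\beta\le7200\,\gamma q$. Consequently,
\[
\delta=16\beta\le16\cdot7200\cdot200\cdot16\,k^2\eps\log\frac1{16k^2\eps}\le C\omega(k^2\eps).\qedhere
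\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
(a) Since $\omega$ is continuous, we may increase $\eps$ slightly and assume that $\eps>0$ and $\limsup_n\|T^n|z|\|^{1/n}<e^\eps$. Then the series
\[
x:=\sum_{n\ge0}e^{-\eps n}T^n|z|
\]
converges in $E$, and we have $|z|\le x$ and $Tx\le e^\eps x$. By Proposition~\ref{prop:representation} in the appendix, the assumptions of Proposition~\ref{prop:kernel} are satisfied with $\delta=m(\lambda^k-T)$, unless this number is $0$. In both cases (a) follows.

(b) For $k\ne0$ this is (a). The case $k=0$ follows because $1$ lies in the closure of $\{\lambda^k\mid k\ge1\}$.
\end{proof}

The following example proves the optimality statement in Theorem~\ref{thm:main}. It consists of a long cycle with a single filter, which transmits the frequency $\lambda$ and annihilates the frequency $\lambda^k$.

\begin{example}\label{ex:sharp}
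Let $k\ge2$, $0<\eps\le k^{-3}$ and $t:=k^2\eps\le1/k$. Let $N$ be the least multiple of $2k$ with $N\ge1+4/t$. Then $e+1/t\le N\le7/t$. Put
\[
\lambda:=e^{i\pi/k},\qquad c:=\Big(2\cos\frac\pi{2k}\Big)^{-2}\le\frac12,\qquad\eta:=\frac{\log N}{2N}.
\]
Let $E=\bbC^{N+1}$, with coordinates $0,\dots,N$ and with the lattice norm
\[
\|v\|:=\max_j\frac{|v_j|}{W_j},\qquad W_j:=\max\{e^{-\eta j},2^{j-N}\}.
\]
Define a positive operator $T$ on $E$ by
\[
(Tv)_j:=v_{j+1}\quad(j<N),\qquad(Tv)_N:=c\,(v_0+2v_1+v_2).
\]
Since $W_{j+1}\le2W_j$ and $W_j\le1=W_N$, we have $\|T\|\le2$. The vector $z:=(\lambda^j)_j$ satisfies $Tz=\lambda z$, because $c(1+\lambda)^2=\lambda=\lambda^{N+1}$. Moreover,
\[
\log(4c)\le\tan^2\frac\pi{2k}\le\frac4{k^2}\le\eps(N-1).
\]
So the strictly positive vector $x:=(e^{\eps j})_j$ satisfies $Tx\le e^\eps x$, and hence $r(T)\le e^\eps$. Thus the hypotheses of Theorem~\ref{thm:main} hold.

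We have $\lambda^k=-1$. Let $f=v+Tv$ with $\|f\|\le1$. Then $v_j=f_j-v_{j+1}$ for $j<N$, and $v_N=f_N-c(f_0+f_1)$. Therefore
\[
|v_j|\le1+\sum_{i=j}^NW_i\le3+\Big(1+\frac1\eta\Big)e^{-\eta j}.
\]
As $W_j\ge e^{-\eta j}\ge N^{-1/2}$, it follows that $\|v\|\le3\sqrt N+1+2N/\log N\le6N/\log N$. We conclude that
\[
m(\lambda^k-T)\ge\frac{\log N}{6N}\ge\frac{\omega(k^2\eps)}{42}.
\]
\end{example}

\section{Almost peripheral spectral values and the boundary spectrum}\label{sec:boundary}

Our first consequence of Theorem~\ref{thm:main} does not mention eigenvectors. For $\rho=1$ it reduces to \cite[Theorem~1.2]{Dobrick2026}.

\begin{corollary}\label{cor:global}
Let $T$ be a positive operator on a complex Banach lattice $E$ with $r(T)\le1$. Let $\rho\lambda\in\sigma(T)$, where $0\le\rho\le1$ and $|\lambda|=1$. Then, with $C_1:=2C+1$,
\[
m(\lambda^k-T)\le C_1\,\omega\big(k^2(1-\rho)\big)\qquad\text{for all }k\in\bbZ\setminus\{0\}.
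\]
\end{corollary}

\begin{proof}
We may assume that $\rho$ is maximal with $\rho\lambda\in\sigma(T)$. Then $\rho\lambda$ lies in the boundary of $\sigma(T)$ and is thus an approximate eigenvalue. In particular $m(\lambda^k-T)\le2$, which settles the case $\rho\le\frac12$.

Let $\rho>\frac12$. The positive operator $\hat T$ induced by $T$ on $\ell^\infty(\bbN;E)/c_0(\bbN;E)$ has $\rho\lambda$ as an eigenvalue. It satisfies $r(\hat T)\le1$ and $m(\zeta-\hat T)\ge m(\zeta-T)$ for all $\zeta\in\bbC$. Theorem~\ref{thm:main}(a) applies to $\hat T/\rho$ with $\eps=2(1-\rho)\ge-\log\rho$ and yields $m(\rho\lambda^k-T)\le2C\omega(k^2(1-\rho))$. Replacing $\rho\lambda^k$ by $\lambda^k$ increases the left side by at most $1-\rho$.
\end{proof}

The corollary is optimal as $\rho\uparrow1$, too. To see this, divide the operator in Example~\ref{ex:sharp} by its spectral radius, which changes $m(\lambda^k-T)$ only by $O(\eps)$.

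We now turn to a resolvent positive operator $A$. We use the standard facts that $s(A)<\infty$, that $R(t,A)\ge0$ for all $t>s(A)$, and that $s(A)\in\sigma(A)$ if $s(A)>-\infty$; see \cite[Section~3.11]{ABHN2011}. The following estimate is the quantitative form of Theorem~\ref{thm:semigroup}.

\begin{theorem}\label{thm:generator}
There is a universal constant $C_2$ with the following property. Let $A$ be a resolvent positive operator on a complex Banach lattice with $s(A)\le0$. Let $\alpha>0$ and let $\nu\in\sigma(A)$ have real part at least $-\alpha$ and imaginary part $\beta$. If $k\in\bbZ\setminus\{0\}$ and $ik\beta\notin\sigma(A)$, then
\[
\frac1{\|R(ik\beta,A)\|}\le C_2\,k^2\alpha\log\Big(e+\frac{|\beta|}\alpha\Big).
\]
\end{theorem}

\begin{proof}
Denote the left side by $d$. We have $d\le|ik\beta-\nu|\le\alpha+2|k\beta|$. If $|\beta|\le|k|\alpha$, then $d\le3k^2\alpha$ and we are done. So let $|\beta|>|k|\alpha$ and set
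\[
t:=\frac{\beta^2}\alpha,\qquad h:=\frac\alpha t=\frac{\beta^2}{t^2},\qquad s:=\frac{k\beta}t,\qquad\zeta:=\frac1{1-is}.
\]
Then $|s|<1$, $s^2=k^2h$ and $d\le3t$.

\emph{Step 1. We bound $m(\zeta-T)$ from above, where $T:=tR(t,A)$.} The operator $T$ is positive. By the spectral mapping theorem for resolvents, $r(T)\le1$ and $t/(t-\nu)\in\sigma(T)$. Write $t/(t-\nu)=\rho e^{i\theta}$ with $\theta=\arctan\big(\beta/(t-\re\nu)\big)$. Then
\[
1-\rho\le\frac1\rho-1\le\sqrt{(1+h)^2+h}-1\le2h,\qquad
\Big|\theta-\frac\beta t\Big|\le\frac{|\beta|\alpha}{t^2}+\frac{|\beta|^3}{3t^3}\le\frac43h .
\]
It follows that
\[
|\zeta-e^{ik\theta}|\le|\zeta-1-is|+|1+is-e^{is}|+|s-k\theta|\le s^2+\tfrac12s^2+\tfrac43|k|h\le3k^2h .
\]
Corollary~\ref{cor:global} now gives $m(\zeta-T)\le(2C_1+3)\,\omega(k^2h)$.

\emph{Step 2. We bound $m(\zeta-T)$ from below.} We have $\zeta-T=\zeta(ik\beta-A)R(t,A)$. This operator is invertible, with inverse
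\[
\zeta^{-1}\big(1+(t-ik\beta)R(ik\beta,A)\big).
\]
The norm of the inverse is at most $\sqrt2+2t/d\le7t/d$. Hence $d\le7t\,m(\zeta-T)$.

Combining the two steps and using $th=\alpha$, we obtain
\[
d\le7(2C_1+3)\,k^2\alpha\log\Big(e+\frac{\beta^2}{k^2\alpha^2}\Big)\le14(2C_1+3)\,k^2\alpha\log\Big(e+\frac{|\beta|}\alpha\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
Replacing $A$ by $A-s(A)$ we may assume that $s(A)=0$. Then $0\in\sigma(A)$, which is the case $k=0$. Let $k\neq0$ and suppose that $ik\beta\notin\sigma(A)$. Theorem~\ref{thm:generator} applies to $\nu=i\beta$ with every $\alpha>0$. Letting $\alpha\downarrow0$ gives $\|R(ik\beta,A)\|^{-1}=0$, a contradiction.
\end{proof}

\appendix

\section{Principal ideals and kernels}

The following reduction was used in the proof of Theorem~\ref{thm:main}. It represents $T$ by a kernel while keeping track of the original norm of $E$.

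\begin{proposition}\label{prop:representation}
Let $T$ be a positive operator on a complex Banach lattice $E$. Let $\eps>0$ and $x,z\in E$ satisfy $z\neq0$, $|z|\le x$, $Tx\le e^\eps x$ and $Tz=\lambda z$. Then there are $K,\Sigma,\calN$ as in Section~\ref{sec:maximal}, a positive kernel $P$ on $K$ with $P\one\le1$, and a function $z_0\in\calB$ with $\|z_0\|>0$ and $e^\eps Pz_0=\lambda z_0$, such that
\[
\|(\mu-e^\eps P)v\|\ge m(\mu-T)\,\|v\|\qquad\text{for all }\mu\in\bbC\text{ and }v\in\calB .
\]
\end{proposition}

\begin{proof}
By Kakutani's theorem \cite[Sections~II.7 and~II.11]{Schaefer1974} there are a compact Hausdorff space $K$ and an injective lattice homomorphism $J\colon C(K;\bbC)\to E$ with $J\one=x$ whose range is the principal ideal generated by $x$. This ideal is $T$-invariant. Hence $TJ=e^\eps JP$ for a positive operator $P$ on $C(K;\bbC)$ with $P\one\le1$. Let $z_0:=J^{-1}z$; then $e^\eps Pz_0=\lambda z_0$.

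Let $\Sigma$ be the Baire $\sigma$-algebra, and identify $C(K;\bbC)'$ with the space of complex Baire measures. Integration embeds $\calB$ into $C(K;\bbC)''$, and this embedding preserves the modulus. By the monotone class theorem, $P(\xi,\cdot):=P'\delta_\xi$ is a kernel on $(K,\Sigma)$, and its action on $\calB$ is the restriction of $P''$. Set
\[
\calN:=\{J'x'\mid 0\le x'\in E',\ \|x'\|\le1\}.
\]
These measures have total mass at most $\|x\|$. The bi-adjoint of a lattice homomorphism is again a lattice homomorphism \cite[Theorem~1.4.19]{MeyerNieberg1991}. For $v\in\calB$ we therefore have
\[
\|J''v\|_{E''}=\big\|J''|v|\big\|_{E''}=\sup_{\nu\in\calN}\int|v|\,d\nu=\|v\| .
\]
In particular $\|z_0\|=\|z\|_E>0$.

Finally, $m(S'')\ge m(S)$ for every $S\in\calL(E)$. Indeed, if $m(S)>0$, then by the Hahn--Banach theorem each $x'\in E'$ can be written as $S'y'$ with $\|y'\|\le\|x'\|/m(S)$, and so $|\langle x'',x'\rangle|\le\|S''x''\|\,\|x'\|/m(S)$ for all $x''\in E''$. Hence
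\[
\|(\mu-e^\eps P)v\|=\|(\mu-T'')J''v\|_{E''}\ge m(\mu-T)\,\|v\|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHN2011}
W.~Arendt, C.~J.~K.~Batty, M.~Hieber and F.~Neubrander, \emph{Vector-valued Laplace transforms and Cauchy problems}, 2nd ed., Birkh\"auser, Basel, 2011.

\bibitem{BurkholderGundy1970}
D.~L.~Burkholder and R.~F.~Gundy, Extrapolation and interpolation of quasi-linear operators on martingales, \emph{Acta Math.} 124 (1970), 249--304.

\bibitem{Derndinger1980}
R.~Derndinger, \"Uber das Spektrum positiver Generatoren, \emph{Math. Z.} 172 (1980), 281--293.

\bibitem{Dobrick2026}
A.~Dobrick, On the cyclicity conjecture, preprint, 2026, arXiv:2610.10093.

\bibitem{Glueck2018}
J.~Gl\"uck, Growth rates and the peripheral spectrum of positive operators, arXiv:1512.07483.

\bibitem{Greiner1981}
G.~Greiner, Zur Perron-Frobenius-Theorie stark stetiger Halbgruppen, \emph{Math. Z.} 177 (1981), 401--423.

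\bibitem{Krieger1969}
H.-J.~Krieger, \emph{Beitr\"age zur Theorie positiver Operatoren}, Akademie-Verlag, Berlin, 1969.

\bibitem{Lotz1968}
H.~P.~Lotz, \"Uber das Spektrum positiver Operatoren, \emph{Math. Z.} 108 (1968), 15--32.

\bibitem{MeyerNieberg1991}
P.~Meyer-Nieberg, \emph{Banach lattices}, Springer, Berlin, 1991.

\bibitem{Nagel1986}
R.~Nagel (ed.), \emph{One-parameter semigroups of positive operators}, Lecture Notes in Mathematics 1184, Springer, Berlin, 1986.

\bibitem{Schaefer1974}
H.~H.~Schaefer, \emph{Banach lattices and positive operators}, Springer, Berlin, 1974.

\end{thebibliography}

\end{document}
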